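\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title{The converse of the covariant Clebsch theorem and rigidity of flat singular solutions of covariant EPDiff equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
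Gay-Balmaz proved that critical points of the covariant Clebsch variational principle locally solve the covariant Euler-Poincar\'e equations. We give the global form of this theorem, for arbitrary connections, and prove its converse with the exact obstructions. In particular, a solution has Clebsch variables on some $G$-manifold if and only if its momentum annihilates the Lie algebra of the closure of its holonomy group. We then ask which singular solutions of the covariant EPDiff equations have zero curvature. For point momenta in $\R^d$ and the $H^s$ metric, the answer is those of rank at most one, unless $d=1$ and $s$ is an integer, where this is false. The same answer holds for a closed plane curve and the $H^1$ metric. For peakons on the line we compute the curvature and construct explicit flat solutions of rank two.
\end{abstract}

\tableofcontents

\section{Introduction}

\textit{Clebsch variables} turn a constrained variational principle on a Lie algebra into a free one, at the price of additional unknowns. In mechanics their geometry is well understood. They are given by Poisson maps from symplectic manifolds, \cite{MaWe1983}. They appear as multipliers for the constraint that a point be carried along by the group, \cite{CeMa1987}, and eliminating them gives the Euler-Poincar\'e equations, \cite{CoHo2009}, \cite{GBRa2011}. The peakons of the Camassa-Holm equation and their higher dimensional analogues are of this kind, \cite{HoMa2004}.

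Euler-Poincar\'e reduction for field theories was developed in \cite{CaRaSh2000}. Here the reduced field $\sigma$ is a connection, and it comes locally from a solution of the unreduced theory only if it is \textit{flat}; see also \cite{CaRa2003} and, for a recent Hamiltonian treatment, \cite{BeCa2026}. The \textit{covariant Clebsch variational principle} was introduced by Gay-Balmaz in \cite{GB2013}. His main theorem, \cite[Theorem 3.8]{GB2013}, says that its critical points solve the covariant Euler-Poincar\'e equations on an open set carrying a trivial connection. This statement is local and goes in one direction only.

As an application, \cite{GB2013} constructs singular solutions of the covariant EPDiff equations. They generalize the $\operatorname{Diff}(\R)$-strand peakons of \cite{HoIvPe2012}, which were studied further in \cite{HoIv2013} and \cite{ArHoIv2017}. The field equations force their curvature to vanish only on the support of the momentum, so in general they do not define fields with values in the diffeomorphism group, \cite[Remark 4.5]{GB2013}. To our knowledge, neither the solutions that admit Clebsch variables nor the singular solutions that are flat have been determined.

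\medskip

Our first goal is to replace the theorem of \cite{GB2013} by a global equivalence. For an arbitrary connection we compute the exact defect in the Euler-Poincar\'e equations (Theorem \ref{thm_defect}). It vanishes for invariant connections, and in particular on all associated bundles. We then give necessary and sufficient conditions for a field $\sigma$ to have Clebsch variables on a given bundle (Theorem \ref{thm_converse}), and on some associated bundle (Theorem \ref{thm_hol}). No assumption is made on the Lagrangian, on the orbit types, or on the topology of the bundles.

Our second goal is the reconstruction problem for singular solutions, for the Sobolev metrics $H^s$ on $\R^d$. We show that the linear and the quadratic parts of the zero curvature equation must vanish separately, when $s$ is not an integer or the support has codimension at least two (Theorem \ref{thm_abelian}). For point momenta, and for a closed plane curve with the $H^1$ metric, this leads to a classification (Theorem \ref{thm_rank}). A solution is flat exactly when it has rank at most one. It is then locally built from a classical EPDiff solution composed with a solution of the linear wave equation, or from a null wave. For point momenta the only exception is $d=1$ with $s$ an integer, and there the conclusion does fail. One case is not settled here: for integer $s$ and hypersurfaces in $\R^d$, $d\ge2$, other than non-nested $H^1$ plane curves, we obtain the separation only in the exterior region.

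\paragraph{Plan of the paper.} Section \ref{Sec_2} fixes the setting and recalls the stationarity conditions and the singular solutions. Section \ref{Sec_3} contains the global Clebsch theorem, its converse and the holonomy criterion. Section \ref{Sec_4} treats flat singular solutions, and ends with examples which show that the hypotheses of the classification cannot be dropped.

\section{Preliminaries}\label{Sec_2}

Throughout, $X$ is a connected oriented manifold of dimension $n+1$ without boundary, compact or not. All fields are smooth and all variations have compact support. We write $\N=\{1,2,\dots\}$, and $[\,,]_{JL}$ is the Jacobi-Lie bracket of vector fields.

\subsection{The covariant Clebsch variational principle}

In this subsection and in Section \ref{Sec_3}, manifolds and groups are finite dimensional.

\paragraph{The data.} Let $\pi:Y\to X$ be a fiber bundle with an Ehresmann connection $\gamma$. The horizontal lift of $\partial_\mu$ is $\partial_\mu^h=\partial_\mu-\gamma_\mu^A\partial_A$, and the covariant derivative $\dd^\gamma q$ of a section $q$ has components $\partial_\mu q^A+\gamma^A_\mu$. Let $\fG\to X$ be a bundle of Lie algebras with a linear connection $\nabla$. We assume that $\fG$ acts on the fibers of $Y$: there is a vector bundle map $\pi^*\fG\to VY$, $\xi\mapsto\xi_Y$, with $[\xi_Y,\zeta_Y]_{JL}=-[\xi,\zeta]_Y$ for sections $\xi,\zeta$ of $\fG$. There are two main cases.
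\begin{itemize}
\item[(A)] A Lie group $G$ acts on $Y$, covering the identity of $X$. Here $\fG=X\times\mathfrak g$, $\nabla=\dd$, and $\gamma$ is arbitrary. This is the setting of \cite{GB2013}.
\item[(B)] $P\to X$ is a principal $G$-bundle with a reference connection $\mathcal A$, and $Q$ is a left $G$-manifold. Here $Y=P\times_GQ$, $\fG=\ad P$, and $\gamma$, $\nabla$ are induced by $\mathcal A$.
\end{itemize}

For a vector bundle $E\to X$ we put $\mathcal V(E^*)=\Gamma(TX\otimes E^*\otimes\Lambda^{n+1}X)$. A linear connection $D$ on $E$ defines a divergence $\dv^D:\mathcal V(E^*)\to\Gamma(E^*\otimes\Lambda^{n+1}X)$ by
\begin{equation}\label{def_div}
\dv\langle\omega,e\rangle=\langle\dv^D\omega,e\rangle+\langle\omega,De\rangle,\qquad e\in\Gamma(E).
\end{equation}

\paragraph{The principle.} Let $\ell:L(TX,\fG)\to\Lambda^{n+1}X$ be any Lagrangian density. For $\sigma\in\Omega^1(X,\fG)$ we write $\nu=\delta\ell/\delta\sigma\in\mathcal V(\fG^*)$. The covariant Clebsch principle is
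\begin{equation}\label{CVP}
\delta\int_X\ell(\sigma)+\langle\omega,\dd^\gamma q-\sigma_Y(q)\rangle=0,
\end{equation}
where $q$ is a section of $Y$ and $\omega\in\mathcal V(q^*V^*Y)$. Varying $\omega$, $\sigma$ and $q$ in local coordinates gives, as in \cite[Lemma 3.5]{GB2013},
\begin{equation}\label{stat_loc}
\dd^\gamma q=\sigma_Y(q),\qquad\langle\nu,\xi\rangle=\langle\omega,\xi_Y(q)\rangle\ \text{ for all }\xi,\qquad\partial_\mu\omega^\mu_A=\omega_B^\mu(\gamma^B_\mu-\sigma^B_\mu)_{,A},
\end{equation}
where $\sigma_\mu^B$ are the components of $(\sigma_\mu)_Y$. If \eqref{stat_loc} holds, we call $(q,\omega)$ \textit{Clebsch variables} for $\sigma$.

Put $\nabla^\sigma=\nabla-\ad_\sigma$. The \textit{covariant Euler-Poincar\'e equations} are
\begin{equation}\label{EP}
\dv^{\nabla^\sigma}\nu=\dv^\nabla\nu+\ad^*_\sigma\nu=0.
\end{equation}
In case (B) they are the equations of \cite{CaRaSh2000} for the principal connection $\mathcal A-\sigma$, and the first equation in \eqref{stat_loc} says that $q$ is parallel for this connection.

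\subsection{Singular solutions of the covariant EPDiff equations}\label{subsec_sing}

\paragraph{The kernel.} Let $s>0$ and let $K$ be the Green's function of $(1-\Delta)^s$ on $\R^d$, so that $\widehat K(\xi)=(1+|\xi|^2)^{-s}$. It is a positive multiple of $|y|^\beta K_\beta(|y|)$, where $\beta=s-d/2$ and $K_\beta$ is the modified Bessel function. We use the following classical facts, see \cite[\S9.6, \S9.7, \S10.2]{AbSt1964}.
\begin{itemize}
\item[(K1)] $K$ is real analytic away from $0$, and all its derivatives are $O(e^{-3|y|/4})$ at infinity.
\item[(K2)] If $\beta>0$, then $K(y)=\kappa(|y|^2)$, with $\kappa(z)=A(z)+z^\beta B(z)$ for $\beta\notin\N$ and $\kappa(z)=A(z)+z^\beta B(z)\log z$ for $\beta\in\N$. The functions $A$ and $B$ are entire. The Taylor coefficients of $B$ are nonzero and of one sign, so $B$ has no zero on $[0,\infty)$.
\item[(K3)] If $d=1$ and $s\in\N$, then $K$ is $e^{-|y|}$ times a polynomial of degree $s-1$ in $|y|$.
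\end{itemize}

\paragraph{The equations.} Let $S$ be a closed manifold of dimension $k<d$ with a smooth positive measure $da$. For $k=0$ we take $S=\{1,\dots,N\}$, and integrals are sums. We always assume $s>(d-k)/2$, which makes $K$ integrable on $k$-dimensional submanifolds. For an embedding $c:S\to\R^d$ and $p,\tilde p\in C^\infty(S,\R^d)$, put
\[
(\mathsf K_cp)(a)=\int_SK(c(a)-c(b))\,p(b)\,db,\qquad H(c;p,\tilde p)=\frac12\int_S\tilde p\cdot\mathsf K_cp\,da.
\]
Since $\widehat K>0$, we have $H(c;p,p)>0$ for $p\neq0$, and $\mathsf K_c$ is injective. The function $H$ is differentiable in $c$, because $|y||\nabla K(y)|$ has the same integrability property as $K$.

Let $\eta$ be a metric of any signature on $X$, with divergence $\dv$ and wave (or Laplace) operator $\Box$, and take $\ell(\sigma)=\frac12\eta^{\mu\nu}\langle\sigma_\mu,\sigma_\nu\rangle_{H^s}\operatorname{vol}_\eta$. A \textit{singular solution} consists of a map $\bQ:X\to\operatorname{Emb}(S,\R^d)$ and a one-form $\bP$ on $X$ with values in $C^\infty(S,\R^d)$ which satisfy the covariant Hamilton equations
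\begin{equation}\label{Ham}
\partial_\mu\bQ=\mathsf K_\bQ\bP_\mu,\qquad\dv\bP=-\eta^{\mu\nu}\,\partial_cH(\bQ;\bP_\mu,\bP_\nu).
\end{equation}
The associated vector fields
\[
\sigma_\mu(x,y)=\int_SK(y-\bQ(x,a))\,\bP_\mu(x,a)\,da
\]
are continuous, and $\partial_\mu\bQ=\sigma_\mu\circ\bQ$. For $s=1$ and the Minkowski metric these are the solutions of \cite[Proposition 4.4]{GB2013}. For $k=0$, \eqref{Ham} says that $\bQ$ is a harmonic or wave map into the landmark manifold of \cite{MiMiMu2012}, whose cometric is $\mathsf K_c$.

\begin{definition}
Let $\Sigma_x=\bQ(x,S)\subset\R^d$. A singular solution is called flat if
\begin{equation}\label{curv}
F_{\mu\nu}:=\partial_\mu\sigma_\nu-\partial_\nu\sigma_\mu+[\sigma_\mu,\sigma_\nu]_{JL}
\end{equation}
vanishes on $\R^d\setminus\Sigma_x$ for every $x\in X$.
\end{definition}

When $\sigma$ is regular enough, $F=0$ is the integrability condition for the reconstruction equation $\partial_\mu g=\sigma_\mu\circ g$, where $g$ takes values in $\operatorname{Diff}(\R^d)$. We impose it only off $\Sigma_x$, where everything is smooth.

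\section{The global Clebsch theorem and its converse}\label{Sec_3}

\subsection{The Euler-Poincar\'e equations for an arbitrary connection}

For a vector field $v$ on $X$ and a section $\xi$ of $\fG$, define
\[
\mathcal C(v,\xi)=[v^h,\xi_Y]_{JL}-(\nabla_v\xi)_Y.
\]
This vector field on $Y$ is vertical, and it is $C^\infty(X)$-linear in $v$ and $\xi$. In case (A), taking $\xi$ constant shows that $\mathcal C=0$ if and only if $\gamma$ is invariant under the identity component of $G$. In case (B) we always have $\mathcal C=0$. Indeed, in a local trivialization $\partial_\mu^h=\partial_\mu-(\mathcal A_\mu)_Q$, so that $[\partial_\mu^h,\xi_Y]_{JL}=(\partial_\mu\xi+[\mathcal A_\mu,\xi])_Y$.

Suppose that $\dd^\gamma q=\sigma_Y(q)$. Put $E=q^*VY$ and define $\rho:\fG\to E$ by $\rho(\xi)=\xi_Y\circ q$. The vector fields $v^h+\sigma(v)_Y$ are tangent to $q(X)$. Hence
\begin{equation}\label{def_D}
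D_v(W\circ q)=[v^h+\sigma(v)_Y,W]_{JL}\circ q,\qquad W\in\Gamma(VY),
\end{equation}
defines a linear connection $D$ on $E$. In coordinates, $(D_\mu e)^B=\partial_\mu e^B+(\gamma^B_\mu-\sigma^B_\mu)_{,A}e^A$. The last two conditions in \eqref{stat_loc} therefore read
\begin{equation}\label{stat}
\rho^*\omega=\nu,\qquad\dv^D\omega=0.
\end{equation}
Taking $W=\xi_Y$ in \eqref{def_D} gives
\begin{equation}\label{key}
D_v(\rho\,\xi)=\rho(\nabla^\sigma_v\xi)+\mathcal C(v,\xi)\circ q.
\end{equation}

\begin{theorem}[Global Clebsch theorem]\label{thm_defect}
Every critical point $(q,\omega,\sigma)$ of \eqref{CVP} satisfies
\[
\big\langle\dv^\nabla\nu+\ad^*_\sigma\nu,\xi\big\rangle=\big\langle\omega,\mathcal C(\cdot,\xi)\circ q\big\rangle\qquad\text{for all }\xi\in\Gamma(\fG).
\]
In particular, $\sigma$ solves \eqref{EP} on all of $X$ in case {\rm(B)}, and in case {\rm(A)} for every invariant connection, flat or not.
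\end{theorem}
\textbf{Proof.} By \eqref{stat}, \eqref{def_div} and \eqref{key},
\[
\dv\langle\nu,\xi\rangle=\dv\langle\omega,\rho\,\xi\rangle=\langle\omega,D(\rho\,\xi)\rangle=\langle\nu,\nabla^\sigma\xi\rangle+\langle\omega,\mathcal C(\cdot,\xi)\circ q\rangle.
\]
Now compare with \eqref{def_div} for $\nabla^\sigma$. $\qquad\blacksquare$

\medskip

The theorem of \cite{GB2013} is the case of the trivial connection in a local trivialization where the action does not depend on $x$, and the computation above is an intrinsic version of the one given there. The defect does occur. Let $G=\R$ act by translation on the fibers of $Y=\R\times\R$, with $\dd^\gamma q=(\dot q+q)dt$ and $\ell=\frac12\sigma^2dt$. Then $\sigma=\omega=2q=e^t$ is critical, whereas \eqref{EP} says that $\sigma$ is constant.

\subsection{The converse}

We need to know the range of a covariant divergence. The following lemma extends the usual computation of top degree de Rham cohomology, with the same proof; the connection need not be flat.

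\begin{lemma}\label{lem_div}
Let $\mathcal N\to X$ be a vector bundle with a linear connection $D$, and let $f$ be a section of $\mathcal N^*\otimes\Lambda^{n+1}X$. If $X$ is not compact, then $f=\dv^D\theta$ for some $\theta\in\mathcal V(\mathcal N^*)$. If $X$ is compact, this holds if and only if $\int_X\langle f,e\rangle=0$ for every parallel section $e$ of $\mathcal N$.
\end{lemma}
\textbf{Proof.} Let $X$ be compact. Metrics on $X$ and $\mathcal N$ identify $-\dv^D$ with the formal adjoint $D^*$. The operator $D^*D$ is elliptic and self-adjoint with kernel $\ker D$, so its range is $(\ker D)^\perp$. This proves sufficiency, and necessity follows from \eqref{def_div}.

Let $X$ be noncompact. Suppose first that $f$ has compact support in a coordinate cube $U$, and let $U'$ be a subcube. Trivialize $\mathcal N$ by parallel transport along the $x^0$-lines and write $f=\varphi\,d^{n+1}x$. Let $\chi(x^0)$ be a bump function of integral one supported in the $x^0$-side of $U'$, and put
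\[
\bar\varphi=\chi\int\varphi\,dx^0,\qquad\theta=\Big(\int_{-\infty}^{x^0}(\varphi-\bar\varphi)\,dx^0\Big)\partial_0\otimes d^{n+1}x.
\]
Then $\theta$ has compact support in $U$ and $f-\dv^D\theta=\bar\varphi\,d^{n+1}x$. The projections of the support to the other axes are not enlarged. Repeating this for $x^1,\dots,x^n$ moves the support into $U'$, modulo the divergence of a field compactly supported in $U$.

In general, take a locally finite cover by relatively compact cubes $U_i$ and write $f=\sum f_i$ accordingly. The intersection graph of the cover is infinite, connected and locally finite. After deleting any finite set of vertices, all but finitely many vertices lie in infinite components. We can therefore choose an infinite simple path from each vertex so that every vertex lies on only finitely many paths. Moving $f_i$ along its path gives $f_i=\dv^D\theta_i$, and the sum $\theta=\sum\theta_i$ is locally finite. $\qquad\blacksquare$

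\begin{theorem}[Converse of the Clebsch theorem]\label{thm_converse}
Assume $\mathcal C=0$. Let $\sigma\in\Omega^1(X,\fG)$ and let $q$ be a section of $Y$. There exists $\omega$ such that $(q,\omega,\sigma)$ is a critical point of \eqref{CVP} if and only if the following conditions hold.
\begin{itemize}
\item[\rm(1)] $\dd^\gamma q=\sigma_Y(q)$.
\item[\rm(2)] For every $x$, $\nu(x)$ annihilates the isotropy algebra $\{\xi\in\fG_x\mid\xi_Y(q(x))=0\}$.
\item[\rm(3)] $\sigma$ solves the covariant Euler-Poincar\'e equations \eqref{EP}.
\item[\rm(4)] If $X$ is compact, then $\int_X\langle\nu,\tau\rangle=0$ for every $\tau\in\Omega^1(X,\fG)$ such that $\rho\,\tau=De$ for some $e\in\Gamma(E)$.
\end{itemize}
In this case $\mathcal N=E/\rho(\fG)$ is a vector bundle, and the possible $\omega$ form an affine space over $\{\theta\in\mathcal V(\mathcal N^*)\mid\dv^D\theta=0\}$. If the action is transitive on the fibers, then {\rm(4)} follows from {\rm(1)--(3)}, and $\omega$ is unique.
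\end{theorem}
\textbf{Proof.} For a critical point, (1) and (2) follow from \eqref{stat_loc}, and (3) is Theorem \ref{thm_defect}. For (4) we have $\int\langle\nu,\tau\rangle=\int\langle\omega,De\rangle=-\int\langle\dv^D\omega,e\rangle=0$.

Conversely, assume (1)--(3). By \eqref{key}, $\rho$ intertwines $\nabla^\sigma$ and $D$, hence also their parallel transports. Since $X$ is connected, $\rho$ has constant rank. Its image is a $D$-invariant subbundle, and $D$ descends to $\mathcal N$. We identify $\mathcal N^*$ with $\ker\rho^*\subset E^*$, which is compatible with the divergences.

By (2) there is a smooth $\omega_0\in\mathcal V(E^*)$ with $\rho^*\omega_0=\nu$. By (3),
\[
\rho^*\dv^D\omega_0=\dv^{\nabla^\sigma}\nu=0,
\]
so $f=\dv^D\omega_0$ is a section of $\mathcal N^*\otimes\Lambda^{n+1}X$. The solutions of \eqref{stat} are exactly the fields $\omega_0-\theta$ with $\theta\in\mathcal V(\mathcal N^*)$ and $\dv^D\theta=f$. If $\mathcal N=0$, then $\omega_0$ is the only solution. If $X$ is not compact, $\theta$ exists by Lemma \ref{lem_div}.

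Let $X$ be compact and assume (4). Lift a parallel section of $\mathcal N$ to a section $e$ of $E$. Then $De$ takes values in $\rho(\fG)$, so $De=\rho\,\tau$ with $\tau$ smooth. We get
\[
\int_X\langle f,e\rangle=-\int_X\langle\omega_0,De\rangle=-\int_X\langle\nu,\tau\rangle=0,
\]
and Lemma \ref{lem_div} again provides $\theta$. $\qquad\blacksquare$

\paragraph{Condition (4) is independent of the others.} Let $X=\R^{n+1}/\mathbb Z^{n+1}$ and $Y=X\times\R^2$, with the trivial connection. Let $G=\R^2$ act by $(t_1,t_2)\cdot(y^1,y^2)=(y^1+t_1+t_2y^2,y^2)$, and take $\ell=\sigma_0^1\sigma_0^2\,d^{n+1}x$, the upper indices referring to $\mathfrak g$. Then $\sigma=(0,dx^0)$ and $q=0$ satisfy (1)--(3). However, \eqref{stat_loc} would give $\omega_1^0=1$ and $\partial_\mu\omega^\mu_2=-1$, which is impossible on a torus.

\subsection{The holonomy criterion}

We now let the manifold $Q$ vary, in case (B). The holonomy group $\operatorname{Hol}_x$ of $\mathcal A-\sigma$ at $x$ is a subgroup of the group of automorphisms of the fiber $P_x$, see \cite[Chapter II]{KoNo1963}. Let $\mathfrak k_x\subset(\ad P)_x$ be the Lie algebra of its closure. A point $p_0\in P_{x_0}$ identifies the closure of $\operatorname{Hol}_{x_0}$ with a closed subgroup $G_\sigma\subset G$.

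\begin{theorem}[Solutions which admit Clebsch variables]\label{thm_hol}
For $\sigma\in\Omega^1(X,\ad P)$, the following statements are equivalent.
\begin{itemize}
\item[\rm(1)] $\sigma$ has Clebsch variables on $P\times_GQ$ for some $G$-manifold $Q$.
\item[\rm(2)] $\sigma$ has Clebsch variables on $P\times_G(G/G_\sigma)$.
\item[\rm(3)] $\sigma$ solves \eqref{EP}, and $\nu(x)$ annihilates $\mathfrak k_x$ for every $x\in X$.
\end{itemize}
\end{theorem}
\textbf{Proof.} Assume (1). The section $q$ is parallel for $\mathcal A-\sigma$, so $\operatorname{Hol}_x$ fixes $q(x)$. Stabilizers are closed, so $\mathfrak k_x$ lies in the isotropy algebra of $q(x)$. Now (3) follows from Theorem \ref{thm_converse}.

Assume (3). The point $[p_0,G_\sigma]$ of $P\times_G(G/G_\sigma)$ is fixed by $\operatorname{Hol}_{x_0}$, so it extends to a parallel section $q$. By parallel transport, the stabilizer of $q(x)$ is the closure of $\operatorname{Hol}_x$. Thus conditions (1)--(3) of Theorem \ref{thm_converse} hold and the action is transitive. This gives (2), which implies (1). $\qquad\blacksquare$

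\begin{remark}{\rm
On an interval the holonomy is trivial, and every solution has Clebsch variables. This is no longer so in field theory. Take $G=\R$, $P$ and $\mathcal A$ trivial, and $\ell=\frac12|\sigma|^2\operatorname{vol}$ on a Riemannian manifold. Then \eqref{EP} says that $\sigma$ is coclosed, and the holonomy group consists of the integrals of $\sigma$ over loops. So a solution has Clebsch variables if and only if it is closed and its periods form a discrete group. For instance, $x^1dx^0$ on $\R^2$ has none on any $G$-manifold. The same is true of the flat solution $dx^0+\sqrt2\,dx^1$ on $\R^2/\mathbb Z^2$, which shows that the closure is needed.}
\end{remark}

\section{Flat singular solutions}\label{Sec_4}

We use the notation of \S\ref{subsec_sing}. The \textit{exterior} of a compact set $\Sigma\subset\R^d$ is the union of the unbounded components of its complement.

\subsection{Separation of the zero curvature equation}

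At infinity, the bracket in \eqref{curv} decays about twice as fast as the kernel. We exploit this by an argument in the tradition of Rellich's uniqueness theorem. It relies on the following division theorem, \cite[Theorem 7.3.2]{Ho1990}: if $m$ is a compactly supported distribution and $R$ is a polynomial, then $R(-i\partial)w=m$ has a compactly supported solution if and only if $\widehat m/R$ is entire.

\begin{lemma}\label{lem_sep}
Let $m$ be a vector valued distribution supported in a compact set $\Sigma$, and suppose that $w=K*m$ is $O(e^{-3|y|/2})$ at infinity. If $s\notin\N$, then $m=0$. If $s\in\N$, then $w$ vanishes in the exterior of $\Sigma$.
\end{lemma}
\textbf{Proof.} We argue for each component. The function $\widehat m$ is entire, $\widehat w$ is holomorphic in the tube $T=\{|\operatorname{Im}\xi|<3/2\}$, and $\widehat m=(1+\xi\cdot\xi)^s\,\widehat w$ on $\R^d$.

Let $s\notin\N$. Fix a real unit vector $e$ and a real vector $\zeta\perp e$ with $|\zeta|<1$. On the complex line $\xi=\zeta+\tau e$, the function $1+\xi\cdot\xi$ has a simple zero at $\tau_0=i(1+|\zeta|^2)^{1/2}$, and this point lies in $T$. The identity above persists for $|\operatorname{Im}\tau|<|\tau_0|$. If $\widehat w$ were not identically zero on the line, then $s$ would be the difference of the orders of vanishing of $\widehat m$ and $\widehat w$ at $\tau_0$, hence an integer. So $\widehat m$ vanishes on these lines, whose real points fill an open subset of $\R^d$. Thus $m=0$.

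Let $s\in\N$. The quadric $Z=\{\xi\in\mathbb C^d\mid1+\xi\cdot\xi=0\}$ is smooth. It is connected for $d\geq2$ and equals $\{\pm i\}$ for $d=1$, so each of its components meets $T$. The derivatives of $\widehat m$ of order less than $s$ vanish on $Z\cap T$, hence on $Z$. Therefore $\widehat m/(1+\xi\cdot\xi)^s$ is entire. By the division theorem, the unique tempered solution $w$ of $(1-\Delta)^sw=m$ has compact support. It is real analytic off $\Sigma$, so it vanishes in the exterior. $\qquad\blacksquare$

\begin{theorem}[Flat singular solutions are abelian]\label{thm_abelian}
For every flat singular solution and every $x\in X$, we have
\begin{equation}\label{abelian}
\partial_\mu\sigma_\nu-\partial_\nu\sigma_\mu=0\qquad\text{and}\qquad[\sigma_\mu,\sigma_\nu]_{JL}=0
\end{equation}
in the exterior of $\Sigma_x$. If $s\notin\N$, or $k\le d-2$, or $d=1$, then a singular solution is flat if and only if \eqref{abelian} holds on $\R^d\setminus\Sigma_x$ for all $x$.
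\end{theorem}
\textbf{Proof.} Let $m_\nu$ be the push-forward of $\bP_\nu\,da$ by $\bQ$, so that $\sigma_\nu=K*m_\nu$. The distribution $m=\partial_\mu m_\nu-\partial_\nu m_\mu$ is supported in $\Sigma_x$. Off $\Sigma_x$, flatness reads $K*m=-[\sigma_\mu,\sigma_\nu]_{JL}$, and the right hand side is $O(e^{-3|y|/2})$ by (K1). Lemma \ref{lem_sep} gives \eqref{abelian} in the exterior, and on all of $\R^d\setminus\Sigma_x$ if $s\notin\N$. If $k\le d-2$, then $\R^d\setminus\Sigma_x$ is connected and equals the exterior.

Finally, let $d=1$ and $s\in\N$. By (K3), on each component of $\R\setminus\Sigma_x$ the linear part of $F_{\mu\nu}$ is a combination of $e^y$ and $e^{-y}$ with polynomial coefficients. The bracket is such a combination of $e^{2y}$, $1$ and $e^{-2y}$. These five functions are linearly independent over the polynomials, so both parts vanish. Conversely, \eqref{abelian} always implies $F=0$. $\qquad\blacksquare$

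\subsection{The rank one theorem}

We now show, in two situations, that commuting fields are proportional. For point momenta, monodromy isolates the interaction of each pair of points.

\begin{lemma}\label{lem_points}
Assume $s>d/2$, and that $d\geq2$ or $s\notin\N$. Let $Q_1,\dots,Q_N\in\R^d$ be distinct, and let
\[
u=\sum_aK(y-Q_a)\,p_a,\qquad v=\sum_aK(y-Q_a)\,r_a.
\]
If $[u,v]_{JL}=0$ in the exterior of $\{Q_1,\dots,Q_N\}$, then $(p_a)$ and $(r_a)$ are linearly dependent in $\R^{Nd}$.
\end{lemma}
\textbf{Proof.} We discard the indices with $p_a=r_a=0$. Put
\[
z_a=(y-Q_a)\cdot(y-Q_a),\qquad L_{ab}(y)=\big(p_a\cdot(y-Q_b)\big)r_b-\big(r_a\cdot(y-Q_b)\big)p_b.
\]
The hypothesis reads
\begin{equation}\label{pairs}
\sum_{a,b}\kappa(z_a)\,\kappa'(z_b)\,L_{ab}(y)=0.
\end{equation}
If only one index remains, then $L_{11}=0$, so $p_1$ and $r_1$ are dependent. Assume that at least two remain, and fix $a\ne b$.

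Take $y$ in the exterior and restrict \eqref{pairs} to a complex line $y+\tau e$. If $d\geq2$, choose the real unit vector $e$ so that the numbers $e\cdot Q_c$ are distinct and the real line misses all the $Q_c$. Each $z_c$ then has two simple zeros in $\tau$, with real part $e\cdot(Q_c-y)$. If $d=1$, take $e=1$; then $z_c$ has a double zero at $Q_c-y$. In both cases the zeros of different $z_c$ are different. Let $\epsilon\in\{1,2\}$ be their multiplicity.

Let $\Gamma_a$ be a loop based at $\tau=0$ which winds once around one zero of $z_a$ and around no other zero of any $z_c$. Define $\Gamma_b$ in the same way. Put $j(z)=z^\beta B(z)$. By (K2), continuation along $\Gamma_a$ replaces $\kappa(z_a)$ and $\kappa'(z_a)$ by $(\kappa+c_0j)(z_a)$ and $(\kappa+c_0j)'(z_a)$, and leaves the other factors unchanged. Here
\[
c_0=e^{2\pi i\epsilon\beta}-1\quad\text{if }\beta\notin\N,\qquad c_0=2\pi i\epsilon\quad\text{if }\beta\in\N.
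\]
This constant vanishes only if $d=1$ and $s=\beta+\frac12\in\N$, which is excluded.

Identity \eqref{pairs} remains true after continuation along $\Gamma_a$, $\Gamma_b$ and $\Gamma_a\Gamma_b$. In the alternating sum of the four identities, every term that does not involve both $a$ and $b$ cancels. Dividing by $c_0^2$, we get
\[
j(z_a)j'(z_b)L_{ab}(y)+j(z_b)j'(z_a)L_{ba}(y)=0.
\]
Let $h(z)=zj'(z)/j(z)=\beta+zB'(z)/B(z)$, which is analytic on $[0,\infty)$. Then
\[
h(z_b)\,z_aL_{ab}(y)+h(z_a)\,z_bL_{ba}(y)=0,
\]
first in the exterior and then, by analyticity, on $\R^d$. The term of order one in the Taylor expansion at $Q_b$ is $\beta|Q_a-Q_b|^2L_{ab}$. Hence $L_{ab}=0$, that is,
\begin{equation}\label{prop}
p_a^i\,r_b=r_a^i\,p_b\qquad\text{for all }a\neq b\text{ and }i=1,\dots,d.
\end{equation}

Fix $a$ and $i$ with $(\lambda,\lambda')=(p_a^i,r_a^i)\neq0$. By \eqref{prop}, $\lambda r_b=\lambda'p_b$ for all $b\ne a$. For such a $b$, some pair $(p_b^l,r_b^l)$ is therefore a nonzero multiple of $(\lambda,\lambda')$. Then \eqref{prop}, with $a$ and $b$ exchanged, gives $\lambda r_a=\lambda'p_a$ as well. $\qquad\blacksquare$

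\medskip

For the $H^1$ metric in the plane, two terms of the expansion at infinity suffice, whatever the support.

\begin{lemma}\label{lem_plane}
Let $d=2$ and $s=1$. Let $u=K*m$ and $v=K*\tilde m$, where $m$ and $\tilde m$ are vector valued measures supported in a compact set $\Sigma$. If $[u,v]_{JL}=0$ in the exterior of $\Sigma$, then $u$ and $v$ are linearly dependent there.
\end{lemma}
\textbf{Proof.} Write $y=r\,\bn(\vartheta)$ with $\bn=(\cos\vartheta,\sin\vartheta)$, and put $\bt=\bn'$. We have
\[
2\pi K(y)=r^{-1/2}e^{-r}\int_0^\infty e^{-t}\,(2t+t^2/r)^{-1/2}\,dt.
\]
It follows that $U=r^{1/2}e^ru$ and $V=r^{1/2}e^rv$ are smooth functions of $(1/r,\vartheta)$ up to $1/r=0$. Write
\[
U=a+a_1/r+O(r^{-2}),\qquad V=b+b_1/r+O(r^{-2}).
\]
Here $a(\vartheta)=(8\pi)^{-1/2}\,\widehat m(i\bn(\vartheta))$ is an entire function of $\vartheta$, and $\Delta u=u$ gives $2a_1=-a''-a/4$. The same holds for $b$.

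If $a\equiv0$, then $\widehat m$ vanishes on the quadric $Z$, which is parametrized by $i\bn(\vartheta)$, $\vartheta\in\mathbb C$. The division theorem then shows, as in Lemma \ref{lem_sep}, that $u=0$ in the exterior. By linearity, it is enough to prove that $a$ and $b$ are linearly dependent functions. We may assume that $a\ne0$ on an interval $I$.

In the plane, $(U\cdot\bn)V-(V\cdot\bn)U=\det(U,V)\,\bt$. Therefore
\[
0=re^{2r}[u,v]_{JL}=-\Big(1+\frac1{2r}\Big)\det(U,V)\,\bt+\frac1r\big((a\cdot\bt)b'-(b\cdot\bt)a'\big)+O(r^{-2}).
\]
The leading term gives $b=\lambda(\vartheta)a$ on $I$. Then $b_1-\lambda a_1=-\frac12\lambda''a-\lambda'a'$, and the coefficient of $1/r$ gives
\[
\lambda'\,\big(\det(a,a')\,\bt+(a\cdot\bt)\,a\big)=0.
\]
Suppose that $\lambda'\neq0$ on a subinterval, and write $a=\alpha\bn+\varphi\bt$. The two components of the last equation are
\[
\alpha\varphi=0,\qquad\alpha^2+2\varphi^2+\alpha\varphi'-\varphi\alpha'=0.
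\]
On a smaller interval one of $\alpha$, $\varphi$ vanishes identically, and the second equation gives $a=0$. This is a contradiction. So $\lambda$ is constant, and $b\equiv\lambda a$ by analyticity. $\qquad\blacksquare$

\begin{theorem}[Classification of flat singular solutions]\label{thm_rank}
Assume one of the following.
\begin{itemize}
\item[\rm(a)] $S$ is finite, and $d\ge2$ or $s\notin\N$.
\item[\rm(b)] $d=2$, $k=1$, $s=1$, and none of the curves forming $\Sigma_x$ encloses another (for example, $S$ is a circle).
\end{itemize}
Then the following statements are equivalent for a singular solution $(\bQ,\bP)$.
\begin{itemize}
\item[\rm(1)] It is flat.
\item[\rm(2)] The linear map $\dd\bQ(x):T_xX\to C^\infty(S,\R^d)$ has rank at most one for every $x$.
\item[\rm(3)] Near every point where $\dd\bQ\neq0$, we have $\bQ=c\circ f$ and $\bP=(p\circ f)\,\dd f$. Here $(c(\tau),p(\tau))$ is a curve with $c'=\mathsf K_cp$ and $H(c;p,p)=\frac12$, and $f$ is a real function with
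\begin{equation}\label{rank1}
\Box f=0,\qquad\eta(\dd f,\dd f)\,\big(p'+\partial_cH(c;p,p)\big)\circ f=0.
\end{equation}
\end{itemize}
Conversely, for all $d$, $k$ and $s$, every such triple $(c,p,f)$ defines a flat singular solution.
\end{theorem}
\textbf{Proof.} $(1)\Rightarrow(2)$. By Theorem \ref{thm_abelian}, $\sigma_\mu$ and $\sigma_\nu$ commute in the exterior of $\Sigma_x$. In case (a), Lemma \ref{lem_points} shows that $\bP_\mu$ and $\bP_\nu$ are dependent. In case (b), Lemma \ref{lem_plane} shows that a nontrivial combination of $\sigma_\mu$ and $\sigma_\nu$ vanishes in the exterior, and hence on its boundary $\Sigma_x$. In both cases $\partial_\mu\bQ$ and $\partial_\nu\bQ$ are dependent, for all $\mu$ and $\nu$.

$(2)\Rightarrow(3)$. Near a point where $\dd\bQ\ne0$, some function $f=\bQ^i(\cdot,a)$ is a coordinate. By (2), $\dd\bQ$ vanishes on $\ker\dd f$, so locally $\bQ=c\circ f$. Since $\mathsf K_c$ is injective, $\bP=(p\circ f)\,\dd f$ with $c'=\mathsf K_cp$. After a change of parameter we have $\int_Sp\cdot c'\,da=2H(c;p,p)=1$. The second equation in \eqref{Ham} becomes
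\begin{equation}\label{split}
p\,\Box f+\eta(\dd f,\dd f)\big(p'+\partial_cH(c;p,p)\big)=0.
\end{equation}
The pairing of $p'+\partial_cH(c;p,p)$ with $c'$ is $\frac{d}{d\tau}H(c;p,p)=0$. Pairing \eqref{split} with $c'$ thus gives $\Box f=0$, and \eqref{rank1} follows.

$(3)\Rightarrow(1)$. Near a point where $\dd\bQ\ne0$ we have $\sigma=u_f\,\dd f$, where
\[
u_\tau(y)=\int_SK(y-c(\tau,a))\,p(\tau,a)\,da.
\]
Both parts of \eqref{curv} then vanish. On the interior of $\{\dd\bQ=0\}$ we have $\sigma=0$. The union of these two open sets is dense in $X$, and $F$ is continuous on $\{(x,y)\mid y\notin\Sigma_x\}$. So $F=0$.

The last assertion holds because \eqref{rank1} implies \eqref{split}, and $\sigma=u_f\,\dd f$. $\qquad\blacksquare$

\begin{remark}{\rm
\textbf{(1)} Where $\dd f$ is not null, \eqref{rank1} says that $(c,p)$ is a classical singular solution of EPDiff in the sense of \cite{HoMa2004}. Where $\dd f$ is null, the curve $c$ is arbitrary. In both cases, if $u_\tau$ has a flow $\phi_\tau$, the reconstructed field is $g(x)=\phi_{f(x)}$. The step $(2)\Rightarrow(3)$ is the familiar argument that harmonic maps of rank one map into geodesics, cf. \cite{Sa1978}.

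\textbf{(2)} The proof of $(1)\Rightarrow(2)$ is pointwise in $x$ and does not use the second equation in \eqref{Ham}. In case (a) it therefore shows that the horizontal distribution of the submersion from the diffeomorphism group to the landmark manifold, \cite{MiMiMu2012}, \cite{MiMiMu2013}, has nonzero curvature on every two-plane.}
\end{remark}

\subsection{Peakons on the line}

The $\operatorname{Diff}(\R)$-strand peakons of \cite{HoIvPe2012} correspond to $d=s=1$, which is excluded from Theorem \ref{thm_rank}. Here the curvature can be computed. Write $\bQ=(Q_1,\dots,Q_N)$ with $Q_1<\dots<Q_N$, and put $L_a=Q_{a+1}-Q_a$.

\begin{proposition}\label{prop_CH}
Let $d=s=1$. The curvature vanishes for $y<Q_1$ and for $y>Q_N$. For $Q_a<y<Q_{a+1}$ it equals
\[
F=\frac1{\sinh L_a}\left(1-\frac{\cosh\big(y-\frac12(Q_a+Q_{a+1})\big)}{\cosh(L_a/2)}\right)\dd Q_a\wedge\dd Q_{a+1}.
\]
Hence a peakon solution is flat if and only if $\dd Q_a\wedge\dd Q_{a+1}=0$ for all $a$.
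\end{proposition}
\textbf{Proof.} On the two half-lines we have $\sigma=e^{y-Q_1}\dd Q_1$ and $\sigma=e^{Q_N-y}\dd Q_N$, so $F=0$ there. Between $Q_a$ and $Q_{a+1}$,
\[
\sigma=\varphi\,\dd Q_a+\psi\,\dd Q_{a+1},\qquad\varphi=\frac{\sinh(Q_{a+1}-y)}{\sinh L_a},\qquad\psi=\frac{\sinh(y-Q_a)}{\sinh L_a}.
\]
The addition formulas give
\[
\frac{\partial\psi}{\partial Q_a}=-\frac\varphi{\sinh L_a},\qquad\frac{\partial\varphi}{\partial Q_{a+1}}=\frac\psi{\sinh L_a},\qquad\varphi\psi_y-\psi\varphi_y=\frac1{\sinh L_a}.
\]
So the coefficient of $\dd Q_a\wedge\dd Q_{a+1}$ in $F$ is $(1-\varphi-\psi)/\sinh L_a$. This is the stated expression, and it is positive on the open interval. $\qquad\blacksquare$

\medskip

In particular, a two-peakon solution is flat only if it has rank at most one. The explicit peakon-antipeakon solutions of \cite{HoIv2013} are of this type. With three peakons, a stationary middle peak can separate two independent motions. The substitution $e^L=\cosh f$ below is the one used in \cite{HoIv2013}. We write $|\dd f|^2=\eta(\dd f,\dd f)$, which may be negative.

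\begin{proposition}\label{prop_three}
Let $d=s=1$ and let $f_\pm$ be positive functions on $X$. Then
\[
\bQ=(-\log\cosh f_-,\;0,\;\log\cosh f_+)
\]
defines a singular solution if and only if
\begin{equation}\label{three}
\Box f_+=\Box f_-=0,\qquad\frac{|\dd f_+|^2}{\cosh^2(f_+/2)}=\frac{|\dd f_-|^2}{\cosh^2(f_-/2)}.
\end{equation}
All these solutions are flat.
\end{proposition}
\textbf{Proof.} Equations \eqref{Ham} are equivalent to the Euler-Lagrange equations of $\ell(\sigma)$, viewed as a Lagrangian for $\bQ$. Integrating the above expression of $\sigma$ by parts on each interval, we find that this Lagrangian is
\[
\frac12|\dd Q_1|^2+\frac12|\dd Q_3|^2+\sum_{a=1}^2\frac{\big(|\dd Q_a|^2+|\dd Q_{a+1}|^2\big)\cosh L_a-2\eta(\dd Q_a,\dd Q_{a+1})}{2\sinh L_a}.
\]
If $e^L=\cosh f$, then
\[
\tfrac12(1+\coth L)|\dd L|^2=|\dd f|^2,\qquad\frac{\dd L}{\sinh L}=\frac{2\,\dd f}{\sinh f}.
\]
When $Q_2\equiv0$, the equations for $Q_1$ and $Q_3$ are therefore $\Box f_\mp=0$. The equation for $Q_2$ is $T(L_1)=T(L_2)$, where, using $\Box f=0$,
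\[
T(L)=\dv\frac{\dd L}{\sinh L}+\frac{|\dd L|^2}{2\sinh^2L}=\frac{2(1-\cosh f)}{\sinh^2f}|\dd f|^2=-\frac{|\dd f|^2}{\cosh^2(f/2)}.
\]
This proves \eqref{three}. Flatness follows from Proposition \ref{prop_CH}, since $\dd Q_2=0$. $\qquad\blacksquare$

\paragraph{Example: flat three-peakon strands of rank two.} On the Minkowski plane, \eqref{three} is solved by arbitrary positive functions $f_\pm=f_\pm(x^0\mp x^1)$. These solutions are global, and have rank two where $f_+'f_-'\neq0$.

There are also examples in Euclidean signature. On $X=\{w\in\mathbb C\mid|w|>1,\ \operatorname{Re}w>0\}$, take the positive harmonic functions
\[
f_+=2\log|w|,\qquad f_-=2\log\left|\frac{w+1}{w-1}\right|.
\]
Both sides of the last equation in \eqref{three} equal $16/(1+|w|^2)^2$, because $w\mapsto(w+1)/(w-1)$ is an isometry of the Riemann sphere. The differentials $\dd f_\pm$ are dependent exactly where $w-1/w$ is real, so the rank is two off the real axis.

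\subsection{Sharpness of the hypotheses}

In this subsection $X$ is the Minkowski plane. We construct flat singular solutions of rank two in the cases adjacent to those of Theorem \ref{thm_rank}.

\paragraph{Integer order on the line, and nested sheets.} Suppose that $(c(\tau),p(\tau))$ is a curve with $c'=\mathsf K_cp\neq0$, such that $c(\tau)$ and the support of $u_\tau$ stay in a fixed ball. By \eqref{split}, any function $f$ of $x^0-x^1$ with values in the parameter interval gives a singular solution. Add a translated copy, supported in a ball at positive distance from the first and depending on $x^0+x^1$. Each vector field vanishes near the support of the other momentum, so the cross terms in \eqref{Ham} and \eqref{curv} vanish. The union is a flat singular solution, and it has rank two wherever both waves move. Such curves exist in the following two cases.
\begin{itemize}
\item Let $d=1$ and $s\in\N$, and take $2s+1$ points $c_a$. By (K3), the field $u$ vanishes outside their convex hull if $\sum_ap_a\,(c_a)^l\,e^{\pm c_a}=0$ for $0\le l<s$. On an open set of configurations where these $2s$ linear equations have constant rank, they have a smooth nonzero solution $p(c)$. Now integrate $c'=\mathsf K_c\,p(c)$ for a short time.
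\item Let $d\geq2$ and $s=1$. Let $c(\tau)$ consist of the fixed unit sphere and the concentric sphere of radius $\tau\in(0,1)$. Let $u_\tau$ vanish outside the unit ball, and solve $\Delta u_\tau=u_\tau$ inside it, off the two spheres, with boundary values $c'(\tau)$. The momentum $p(\tau)$ is given by the jumps of the normal derivative.
\end{itemize}
Thus, for point momenta, the conclusion of Theorem \ref{thm_rank} holds exactly for the pairs $(d,s)$ in (a). The condition on nesting in (b) cannot be omitted either.

\paragraph{Connected sheets in higher dimension.} Let $S$ be the unit sphere of $\R^4=\mathbb C^2$, let $s>\frac12$, and put $J_0=\operatorname{diag}(i,i)$ and $J_1=\operatorname{diag}(i,-i)$. By symmetry, $\int_SK(y-a)\,a\,da=g(|y|)\,y$ for some function $g$, and $g(1)>0$ by positivity of $H$. Define
\[
\bQ(x,a)=e^{x^0J_0+x^1J_1}a,\qquad\bP_\mu=J_\mu\bQ/g(1).
\]
Then $\sigma_\mu=g(|y|)J_\mu y/g(1)$, and the first equation in \eqref{Ham} holds. In the second equation, the left hand side vanishes because $J_0^2=J_1^2$. The right hand side vanishes because $\bP_0(a)\cdot\bP_0(b)=\bP_1(a)\cdot\bP_1(b)$. The fields $\sigma_0$ and $\sigma_1$ commute and do not depend on $x$, so this solution is flat and has rank two. Hence, for connected supports in general dimension, the conclusion of Theorem \ref{thm_abelian} cannot be strengthened to rank one.

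\begin{remark}[The remaining case]{\rm
For $s\in\N$ and $k=d-1\geq1$, outside case (b) of Theorem \ref{thm_rank}, we do not know whether a flat singular solution must also satisfy \eqref{abelian} in the regions enclosed by $\Sigma_x$. All the examples above do.}
\end{remark}

{\footnotesize
\begin{thebibliography}{CaRaSh2000}

\bibitem[AbSt1964]{AbSt1964} M. Abramowitz and I. A. Stegun, \textit{Handbook of Mathematical Functions}, National Bureau of Standards, 1964.

\bibitem[ArHoIv2017]{ArHoIv2017} A. Arnaudon, D. D. Holm and R. I. Ivanov, $G$-strands on symmetric spaces, arXiv:1702.02911 (2017).

\bibitem[BeCa2026]{BeCa2026} M. \'A. Berbel and M. Castrill\'on L\'opez, Lie-Poisson reduction in principal bundles by a subgroup of the structure group, arXiv:2604.08288 (2026).

\bibitem[CaRa2003]{CaRa2003} M. Castrill\'on L\'opez and T. S. Ratiu, Reduction in principal bundles: covariant Lagrange-Poincar\'e equations, \textit{Comm. Math. Phys.} \textbf{236} (2003), 223--250.

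\bibitem[CaRaSh2000]{CaRaSh2000} M. Castrill\'on L\'opez, T. S. Ratiu and S. Shkoller, Reduction in principal fiber bundles: covariant Euler-Poincar\'e equations, \textit{Proc. Amer. Math. Soc.} \textbf{128} (2000), 2155--2164.

\bibitem[CeMa1987]{CeMa1987} H. Cendra and J. E. Marsden, Lin constraints, Clebsch potentials and variational principles, \textit{Physica D} \textbf{27} (1987), 63--89.

\bibitem[CoHo2009]{CoHo2009} C. J. Cotter and D. D. Holm, Continuous and discrete Clebsch variational principles, \textit{Found. Comput. Math.} \textbf{9} (2009), 221--242.

\bibitem[GB2013]{GB2013} F. Gay-Balmaz, Clebsch variational principles in field theories and singular solutions of covariant EPDiff equations, \textit{Rep. Math. Phys.} \textbf{71} (2013), 231--277. Statement numbers refer to arXiv:1209.0109.

\bibitem[GBRa2011]{GBRa2011} F. Gay-Balmaz and T. S. Ratiu, Clebsch optimal control formulation in mechanics, \textit{J. Geom. Mech.} \textbf{3} (2011), 41--79.

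\bibitem[HoIv2013]{HoIv2013} D. D. Holm and R. I. Ivanov, $G$-strands and peakon collisions on $\operatorname{Diff}(\R)$, \textit{SIGMA} \textbf{9} (2013), 027.

\bibitem[HoIvPe2012]{HoIvPe2012} D. D. Holm, R. I. Ivanov and J. R. Percival, $G$-strands, \textit{J. Nonlinear Sci.} \textbf{22} (2012), 517--551.

\bibitem[HoMa2004]{HoMa2004} D. D. Holm and J. E. Marsden, Momentum maps and measure-valued solutions (peakons, filaments and sheets) for the EPDiff equation, in \textit{The Breadth of Symplectic and Poisson Geometry}, Birkh\"auser, 2004; arXiv:nlin/0312048.

\bibitem[H\"o1990]{Ho1990} L. H\"ormander, \textit{The Analysis of Linear Partial Differential Operators I}, second edition, Springer, 1990.

\bibitem[KoNo1963]{KoNo1963} S. Kobayashi and K. Nomizu, \textit{Foundations of Differential Geometry I}, Interscience, 1963.

\bibitem[MaWe1983]{MaWe1983} J. E. Marsden and A. Weinstein, Coadjoint orbits, vortices, and Clebsch variables for incompressible fluids, \textit{Physica D} \textbf{7} (1983), 305--323.

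\bibitem[MiMiMu2012]{MiMiMu2012} M. Micheli, P. W. Michor and D. Mumford, Sectional curvature in terms of the cometric, with applications to the Riemannian manifolds of landmarks, \textit{SIAM J. Imaging Sci.} \textbf{5} (2012), 394--433.

\bibitem[MiMiMu2013]{MiMiMu2013} M. Micheli, P. W. Michor and D. Mumford, Sobolev metrics on diffeomorphism groups and the derived geometry of spaces of submanifolds, \textit{Izv. Math.} \textbf{77} (2013); arXiv:1202.3677.

\bibitem[Sa1978]{Sa1978} J. H. Sampson, Some properties and applications of harmonic mappings, \textit{Ann. Sci. \'Ecole Norm. Sup.} \textbf{11} (1978), 211--228.

\end{thebibliography}
}

\end{document}
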